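# Data Informativity under Hankel-Structured Data Perturbation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sensor noise along a trajectory enters the data matrices with Hankel structure, which makes the set of consistent systems nonconvex. The linear matrix inequalities (LMIs) known to be necessary and sufficient for data informativity disregard this structure. We show that this can underestimate the tolerable noise by a factor proportional to the data length, already for an integrator. We then give an LMI that retains the structure and prove a converse: if it is infeasible, the data are not informative at a noise level larger by an explicit factor. For real input-state data with an energy bound, the factor depends only on a condition number of the plant that stays bounded under fast sampling. For single-output systems of lag $L$ with complex coefficients, it is $O(\sqrt{L\log 2L})$ for every plant and every data length. The same argument approximates the global optimum of errors-in-variables identification without increasing the model order. We also treat amplitude bounds, multiple outputs, and arbitrary symmetric convex perturbation sets.

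## I. Introduction

A controller computed from noisy data can be trusted only if it works for every system that could have produced those data. Data informativity asks when such a controller exists [2]. If the noise matrix is constrained by one quadratic matrix inequality (QMI), the matrix S-lemma turns this question into an LMI [3], [4]. Kaminaga and Sasahara [1] have extended this theory to perturbations of all data matrices, unifying disturbances with the measurement noise of [5], [6].

These equivalences allow the entries of the data matrix to be perturbed separately. A recorded trajectory behaves differently, because the error in $x(t)$ is the same whether $x(t)$ appears as a state or as a successor state. This constraint is explicitly set aside in [5, Remark 1]. It is called Hankel-structured perturbation in [1, Sec. VI], where each shifted copy of the noise is bounded separately to obtain a sufficient condition. The polynomial optimization methods [7], [8] retain the constraint and converge, but they do not bound the conservatism of a relaxation of polynomial size. Thus, when a tractable test fails, it has been unclear whether the data or the test is at fault.

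This study resolves that ambiguity up to a factor in the noise level. The main contributions are as follows.

1. We prove an approximate matrix S-lemma for Hankel-structured perturbation (Theorem 3.4). It yields an LMI that is sufficient for informativity at noise level $\epsilon$ and necessary for informativity at level $\kappa\epsilon$ (Theorem 3.5). No signal-to-noise or stability assumption is made. For energy bounds, $\kappa$ is independent of the data length.
2. We obtain a global approximation guarantee for errors-in-variables and output-error identification (Corollary 5.1).
3. For real multivariable systems and any symmetric convex perturbation set, we compute a simplex lying between the consistent sets at two noise levels, provided the data determine the model to relative accuracy $1/2$ (Theorem 6.1). Without this proviso, approximation within any factor is NP-hard (Proposition 6.2).

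The multipliers in our LMI are the usual scalings for a repeated uncertainty block [9]; see [10] for multipliers in data-driven control. The contribution is the converse. Gaussian rounding of a dual solution comes from approximate S-lemmas [11], [12], and the advantage of complex over real rounding appears in [13]. Those bounds deteriorate with the number of constraints, whereas here every frequency must be controlled. We do this by an integral-geometric argument of the kind used in [15]. A related relaxation with an order-dependent loss is known in $\mathcal H_\infty$ model reduction [14].

Sec. II collects estimates for trigonometric polynomials. Sec. III states the main results, and Sec. IV proves the S-lemma. Secs. V and VI treat identification and general perturbation sets. Sec. VII gives examples, and Sec. VIII concludes.

### Notation

We write $M^*$, $M^\dagger$, $\sigma_j(M)$, $\|M\|$ and $\|M\|_F$ for the conjugate transpose, pseudo-inverse, $j$th largest singular value, spectral norm and Frobenius norm. The pairing $\langle M,N\rangle=\operatorname{tr}M^\top N$ is bilinear, and $\operatorname{col}$ stacks blocks vertically. The letter $c$ denotes positive absolute constants, which may differ between occurrences.

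Finite sequences are extended by zero, and $\hat v(\zeta)=\sum_tv(t)\zeta^t$ with $\zeta=e^{i\omega}$. For a bounded matrix function $\Phi$ on the unit circle, $\Phi[v]$ is the sequence with transform $\Phi\hat v$. Integrals over $\omega$ run over $[0,2\pi]$.

## II. Preliminary

Let $W\not\equiv0$ be a matrix trigonometric polynomial of degree at most $\ell$, where $\ell\ge1$. Put $\gamma=W/\|W\|_F$ outside its zeros. By Crofton's formula, the length of a curve on a Euclidean unit sphere is $\pi$ times its expected number of intersections with a uniformly random hyperplane through the origin. A generic real linear functional of $W$ has at most $2\ell$ zeros, so
$$\int\|\gamma'(\omega)\|_F\,d\omega\le2\pi\ell.\tag{1}$$

**Lemma 2.1.** Let $g$ be a row of independent standard complex Gaussian variables.

(a) With probability at least $0.99$, $\inf_\omega\|g\gamma(\omega)\|>1/(8000\ell)$.

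(b) Let $q_\omega(g)$ be positive semidefinite Hermitian forms, or nonnegative constants, depending continuously on $\omega$. With probability at least $0.98$,
$$\int\frac{q_\omega(g)}{\|g\gamma(\omega)\|^2}\,d\omega\le c\log(2\ell)\int\mathbb E\,q_\omega(g)\,d\omega .$$

(c) If $\Omega$ is real symmetric and $\operatorname{tr}\Omega\le0$, then $\Pr(g\Omega g^*\le0)\ge1/36$. For real standard Gaussian $g$, the bound is $1/60$.

*Proof.* Fix $\omega$ and let $\psi=\|g\gamma\|^2$. For $\lambda\ge0$,
$$\mathbb Ee^{-\lambda\psi}=\det(I+\lambda\gamma\gamma^*)^{-1}\le(1+\lambda)^{-1}.$$
Weighting the Gaussian density by $e^{-\lambda\psi}$ and normalizing decreases its covariance. Hence
$$\mathbb E[q_\omega e^{-\lambda\psi}]\le\frac{\mathbb Eq_\omega}{1+\lambda},\qquad \mathbb E[\|g\gamma'\|e^{-\lambda\psi}]\le\frac{\|\gamma'\|_F}{1+\lambda}.\tag{2}$$

(a) Cancelling common zeros of the entries of $W$ does not change $\|g\gamma\|$, so assume there are none. Let $\delta=1/(8000\ell)$. If $\min\|g\gamma\|\le\delta$, then either $\|g\gamma(0)\|\le2\delta$ or
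$$\int\|g\gamma'\|\,\mathbf 1_{\{\psi\le4\delta^2\}}\,d\omega\ge\delta .$$
Bound the indicator by $e^{1-\psi/(4\delta^2)}$. By (1), (2) and Markov's inequality, the two events have total probability at most $4e\delta^2+8\pi e\ell\delta\le0.01$.

(b) Integrate the first bound in (2) against $e^{-\lambda\delta^2}d\lambda$, using $(1+\lambda)^{-1}\le(1-e^{-\lambda})/\lambda$. This gives
$$\mathbb E\frac{q_\omega}{\psi+\delta^2}\le\log(1+\delta^{-2})\,\mathbb Eq_\omega .$$
Integrate over $\omega$ and apply Markov's inequality with failure probability $0.01$. On the event in (a), $1/\psi\le2/(\psi+\delta^2)$.

(c) We use the fourth-moment argument of [12]. The variable $\vartheta=g\Omega g^*-\operatorname{tr}\Omega$ is a weighted sum of independent centered exponential variables. Thus $\mathbb E\vartheta^4\le9(\mathbb E\vartheta^2)^2$, with $15$ replacing $9$ in the real case. Unless $\vartheta\equiv0$, the Cauchy–Schwarz and Hölder inequalities give
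$$\Pr(\vartheta\le0)\ge\frac{(\mathbb E|\vartheta|)^2}{4\,\mathbb E\vartheta^2}\ge\frac{(\mathbb E\vartheta^2)^2}{4\,\mathbb E\vartheta^4}.\qquad\square$$

**Lemma 2.2.** Let $\Phi=W/\varphi$ be bounded, where $\varphi\ge0$ is a nonzero trigonometric polynomial of degree at most $\ell$. If $v$ is supported in $\{0,\dots,T-1\}$ and $T\ge2$, then
$$\max_{0\le t<T}\|\Phi[v](t)\|\le c\,\ell\log T\,\sup_\omega\|\Phi\|_F\,\max_t\|v(t)\|.$$

*Proof.* Write $\Phi=\rho\gamma$ with $\rho=\|\Phi\|_F$. Either $\rho$ is constant or it takes each value at most $4\ell$ times, so $\int|\rho'|\le4\ell\sup\rho$. By (1), $\int\|\Phi'\|_F\le(4+2\pi)\ell\sup\rho$. The $j$th Fourier coefficient of $\Phi$ therefore has norm at most $2\ell\sup\rho/|j|$ for $j\ne0$, and at most $\sup\rho$ for $j=0$. Sum over $|j|<T$. $\square$

## III. Data Informativity for Quadratic Stabilization under Hankel-Structured Perturbation

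### A. Hankel-Structured Perturbation

Consider $y=Ax+Bu$ with $y\in\mathbb R^p$, $x\in\mathbb R^n$ and $u\in\mathbb R^m$. We identify the system with $S=[I_p\ A\ B]$ and put $n_d=p+n+m$. As in [1], there are two cases.

- For *input-state data*, $y$ is the successor state, $p=n$, and the lag is $L=1$.
- For an *autoregressive (AR) model* of lag $L$, the vector $x$ stacks the previous $L$ outputs and inputs.

The real data matrix is $\mathbf X=\operatorname{col}(Y,-X,-U)$. Its columns are indexed by a nonempty set $\mathcal I\subseteq\{L,\dots,T-1\}$. Gaps in $\mathcal I$ allow several experiments. A noise sequence $v(0),\dots,v(T-1)$ of $k$-vectors produces the perturbation with columns
$$\Delta(v)_t=\sum_{l=0}^LE_l\,v(t-l),\qquad t\in\mathcal I,\tag{3}$$
where $E_l\in\mathbb R^{n_d\times k}$ are known.

For input-state data with state error $E_xv(t)$ and input error $E_uv(t)$, we have
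$$E_0=\operatorname{col}(E_x,0,0),\qquad E_1=-\operatorname{col}(0,E_x,E_u).\tag{4}$$
For AR models, (3) covers output noise, input noise, equation disturbances and their superposition.

We measure $v$ in one of two norms:
$$\text{(E)}\quad\|v\|=\Big(\sum_t\|v(t)\|^2\Big)^{1/2},\qquad\qquad\text{(I)}\quad\|v\|=\max_t\|v(t)\|.$$
They describe energy bounds and instantaneous bounds, respectively.

### B. Problem Formulation

For $\mathbb F\in\{\mathbb R,\mathbb C\}$, define the consistent set
$$\Sigma^{\mathbb F}_\epsilon=\{S\mid S\mathbf X=S\Delta(v)\text{ for some }v\text{ with }\|v\|\le\epsilon\},$$
where $A$, $B$ and $v$ have entries in $\mathbb F$.

**Assumption 3.1.** The true system $S_\star$ belongs to $\Sigma_\epsilon^{\mathbb R}$ with $\epsilon>0$, and $[\mathbf X\ E_0\ \cdots\ E_L]$ has full row rank.

The rank condition is automatic when all channels are noisy. If the outputs are noisy and the inputs are exact, it asks only that the input rows of $\mathbf X$ be independent.

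Under $u=Kx$, the closed-loop matrix is $\mathcal A=\operatorname{col}(A+BK,\ J_1+J_2K)$. The known matrices $J_1,J_2$ shift the stored samples and are absent for input-state data.

**Definition 3.2.** The data are *informative for quadratic stabilization over $\mathbb F$ at level $\epsilon$* if there are real $P\succ0$ and $K$ such that $P-\mathcal AP\mathcal A^*\succ0$ for all $S\in\Sigma_\epsilon^{\mathbb F}$.

*Remark:* The real notion is the one used in [1]. Wherever the LMIs of [1] are necessary and sufficient, the two notions coincide, since those LMIs also certify complex systems.

### C. QMI Description of Consistent System Set

For $0\le t<T$, let $C_t$ have rows $l=0,\dots,L$ and columns $\tau\in\mathcal I$, with entry $1$ if $\tau=t+l$ and $0$ otherwise. Put $C=\operatorname{col}(C_0,\dots,C_{T-1})$, which has full column rank, and $\bar E=[E_0\ \cdots\ E_L]$.

Let $\mathcal N_\epsilon$ be the convex cone of matrices
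$$N=\epsilon^2\bar E(Q\otimes I_k)\bar E^\top-\mathbf X\Lambda\mathbf X^\top\tag{5}$$
whose real symmetric multipliers satisfy
$$\Lambda\succeq0,\qquad C\Lambda C^\top\preceq\operatorname{diag}(Q_0,\dots,Q_{T-1}).\tag{6}$$
In case (E) we require $Q_t=Q$ for all $t$. In case (I) we require $\sum_tQ_t=Q$.

**Lemma 3.3.** If a complex matrix $S$ satisfies $S\mathbf X=S\Delta(v)$ with $\|v\|\le\epsilon$, then $SNS^*\succeq0$ for all $N\in\mathcal N_\epsilon$.

*Proof.* Since $\Delta(v)=\sum_t\bar E(I_{L+1}\otimes v(t))C_t$, (6) gives
$$\Delta(v)\Lambda\Delta(v)^*\preceq\bar E\Big(\sum_tQ_t\otimes v(t)v(t)^*\Big)\bar E^\top\preceq\epsilon^2\bar E(Q\otimes I)\bar E^\top .$$
Multiply by $S$ and $S^*$. $\square$

In case (E), bounding the shifted copies separately corresponds to a diagonal $Q$. A full $Q$ lets the LMI also choose a frequency weighting of the data.

### D. LMI Characterization of Data Informativity

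For any matrix $R$ with $n_d$ columns, put $H_R(\zeta)=\sum_lRE_l\zeta^l$. Then $R\Delta(v)$ is $H_R[v]$ restricted to $\mathcal I$. Write $H_\star=H_{S_\star}$ and
$$\chi=\sup_{|\zeta|=1}\frac{\sigma_1(H_\star(\zeta))}{\sigma_p(H_\star(\zeta))},$$
with $\chi=\infty$ if $H_\star$ loses row rank on the circle. This number enters the guarantees but not the LMI.

The following matrix S-lemma is the central result.

**Theorem 3.4.** Let Assumption 3.1 hold. Let $M$ be real symmetric, with lower right block $M_{22}$ of size $n+m$ satisfying $0\neq M_{22}\preceq0$. Take $\mathbb F$ and $\kappa$ from any row of the table. If $SMS^*\succ0$ for all $S\in\Sigma^{\mathbb F}_{\kappa\epsilon}$, then $M-N\succ0$ for some $N\in\mathcal N_\epsilon$.

| | Systems | $\mathbb F$ | Norm | $\kappa$ |
|---|---|---|---|---|
| (a) | input-state data (4) | $\mathbb R$ | (E) | $c\chi^{23}$ |
| (b) | $p=1$ | $\mathbb C$ | (E) | $c\sqrt{L\log 2L}$ |
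| (c) | $p=1$ | $\mathbb C$ | (I) | $cL^{5/2}\log^{3/2}T$ |
| (d) | any $p$ | $\mathbb C$ | (E) | $c\chi\sqrt{pL}\,\log(2pL)$ |
| (e) | any $p$ | $\mathbb C$ | (I) | $c\chi p^{5/2}L^{9/2}\log^{5/2}T$ |

The proof is given in Sec. IV. To apply the theorem, partition $P$ with $P_{11}$ of size $p$, put $\bar K=KP$, and define
$$\mathcal M(P,\bar K)=\begin{bmatrix}\operatorname{diag}(P_{11},0)&\operatorname{col}(P_{12},0)&\operatorname{col}(0,P,\bar K)\\ \bullet&P_{22}&J_1P+J_2\bar K\\ \bullet&\bullet&P\end{bmatrix}.$$
Bullets are determined by symmetry, and the middle block row and column are absent for input-state data. This change of variables is taken from [1, Sec. V].

**Theorem 3.5.** Let Assumption 3.1 hold, and consider the LMI
$$\mathcal M(P,\bar K)-\operatorname{diag}(N,0,0)\succ0,\qquad N\in\mathcal N_\epsilon .\tag{7}$$
If (7) is feasible, the data are informative at level $\epsilon$ over both $\mathbb R$ and $\mathbb C$, with $K=\bar KP^{-1}$. If (7) is infeasible, the data are not informative over $\mathbb F$ at level $\kappa\epsilon$, where $\mathbb F$ and $\kappa$ are as in Theorem 3.4.

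*Proof.* Congruence with $\operatorname{diag}(S,I,I)$ maps $\mathcal M$ to $\left[\begin{smallmatrix}P&\mathcal AP\\P\mathcal A^*&P\end{smallmatrix}\right]$. Both (7) and informativity therefore make the lower right $2\times2$ block of $\mathcal M$ positive definite. Let $M$ be the Schur complement of that block.

The Lyapunov inequality is then equivalent to $SMS^*\succ0$, and (7) is equivalent to $M-N\succ0$. Moreover, $0\ne M_{22}\preceq0$ because $P\neq0$. The two claims follow from Lemma 3.3 and Theorem 3.4. $\square$

*Remark:* The matrices $M_{\mathcal H_2}$ and $M_{\mathcal H_\infty}$ of [1, Sec. IV] also satisfy the hypothesis on $M$. Hence the same factors apply to those control problems, with no change in the performance level.

*Remark:* Suppose a continuous-time plant $(A_c,B_c)$ without uncontrollable imaginary-axis modes is sampled with period $\tau$, and $\operatorname{col}(E_x,E_u)=I$. Write $A=I+\tau A_\tau$ and $B=\tau B_\tau$. Up to a scalar, $H_\star$ equals $[zI-A_\tau,\ -B_\tau]$ with $z=(\zeta^{-1}-1)/\tau$. Its condition number tends to $1$ as $|z|\to\infty$, and bounded values of $z$ approach the imaginary axis as $\tau\to0$. Thus $\chi$ stays bounded under fast sampling.

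## IV. Proof of the Matrix S-Lemma

Suppose that $M-N\succ0$ has no solution in $\mathcal N_\epsilon$. We construct $S\in\Sigma^{\mathbb F}_{\kappa\epsilon}$ for which $SMS^*\succ0$ fails. Noise sequences may be constructed on all of $\mathbb Z$, because restriction to $\{0,\dots,T-1\}$ preserves (3) and does not increase either norm.

### A. The Dual Certificate

Separate $M-\mathcal N_\epsilon$ from the positive definite cone. Since $\mathcal N_\epsilon$ is a cone, we obtain a real $Z\succeq0$, $Z\ne0$, such that
$$\langle Z,M\rangle\le0,\qquad\langle Z,N\rangle\ge0\quad\text{for all }N\in\mathcal N_\epsilon .\tag{8}$$
Factor $Z=R^\top R$, where $R$ has independent rows $s_1,\dots,s_r$, and put $H=H_R$. The next lemma explains the residual of each row using the noise channels of all rows together.

**Lemma 4.1.** There are real $r\times k$ matrices $V_j(t)$, $1\le j\le r$, $0\le t<T$, such that
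$$(s_j\mathbf X)_\tau=\sum_{l=0}^L\langle RE_l,V_j(\tau-l)\rangle,\qquad\tau\in\mathcal I,\tag{9}$$
and the sequence $(\sum_j\|V_j(t)\|_F^2)^{1/2}$ has norm at most $\sqrt{L+1}\,\epsilon$. Moreover, $H\not\equiv0$.

*Proof.* Let $\Gamma$ be the Gram matrix with entries $\langle RE_l,RE_{l'}\rangle$. Take $\pi_t=1$ in case (E), and any positive $\pi_t$ with sum $1$ in case (I). For $\eta>0$, set
$$Q=(\Gamma+\eta I)^{-1},\qquad Q_t=\pi_tQ,\qquad\Lambda=\Big(\sum_tC_t^\top Q_t^{-1}C_t\Big)^{-1}.$$
These satisfy (6), since congruence of $C\Lambda C^\top$ with $\operatorname{diag}(Q_t^{-1/2})$ gives an orthogonal projection. By (8),
$$\operatorname{tr}(R\mathbf X\Lambda\mathbf X^\top R^\top)\le\epsilon^2\operatorname{tr}(Q\Gamma)\le(L+1)\epsilon^2 .$$

For any real $r\times|\mathcal I|$ matrix $\Omega$, put $a_t=(\operatorname{tr}\Omega C_t^\top\Gamma C_t\Omega^\top)^{1/2}$. Applying Cauchy–Schwarz and letting $\eta\to0$ gives
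$$\langle\Omega,R\mathbf X\rangle^2\le(L+1)\epsilon^2\sum_ta_t^2/\pi_t .$$
In case (I), take the infimum over $\pi$. Thus $\langle\Omega,R\mathbf X\rangle$ is at most $\sqrt{L+1}\,\epsilon$ times $(\sum a_t^2)^{1/2}$ in case (E), or times $\sum a_t$ in case (I).

These bounds are exactly the support functions of the compact convex sets of admissible right-hand sides of (9). Hence $R\mathbf X$ belongs to the respective set. Finally, $H\equiv0$ would give $R\bar E=0$ and $R\mathbf X=0$, contrary to Assumption 3.1. $\square$

### B. Single-Output Systems

For a row $s$, define its misfit by $\mu(s)=\inf\{\|v\|\mid s\mathbf X=s\Delta(v)\}$. Let $\kappa_1=c\sqrt{L\log2L}$ in case (E), and $\kappa_1=cL^{5/2}\log^{3/2}T$ in case (I).

**Lemma 4.2.** Let $s=gR$ with $g$ standard complex Gaussian. With probability at least $1/130$,
$$sMs^*\le0,\qquad H_s\not\equiv0,\qquad\mu(s)\le\kappa_1\epsilon .$$

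*Proof.* Almost surely $H_s=gH\not\equiv0$. Put $V=\sum_jg_jV_j$ and $\gamma=H/\|H\|_F$, and define
$$\hat v=\frac{(gH)^*}{\|gH\|^2}\,\langle H,\hat V\rangle .\tag{10}$$
Then $H_s\hat v=\langle H,\hat V\rangle$, so $s\Delta(v)=s\mathbf X$ by (9). The map $\hat V\mapsto\hat v$ has Frobenius norm $1/\|g\gamma\|$.

In case (E), apply Lemma 2.1(b) with $q_\omega=\|\hat V\|_F^2$. Parseval's identity and Lemma 4.1 give $\|v\|^2\le cL\log(2L)\epsilon^2$ with probability at least $0.98$.

In case (I), the variable $\psi_t=\|V(t)\|_F^2/((L+1)\epsilon^2)$ is a nonnegative combination of independent exponential variables, with mean at most $1$. Hence $\mathbb Ee^{\psi_t/2}\le2$, and $\max_t\psi_t\le2\log(200T)$ with probability at least $0.99$. The filter (10) is a ratio of trigonometric polynomials of degree at most $L$. Lemmas 2.1(a) and 2.2 give, with probability at least $0.98$,
$$\|v\|\le c\,(L\log T)\cdot L\cdot\sqrt{L\log T}\,\epsilon .$$

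Finally, $\operatorname{tr}RMR^\top\le0$ by (8). Apply Lemma 2.1(c) and note that $1/36-0.02>1/130$. $\square$

We also need the first $p$ entries of $s$, denoted by $\xi$, not to vanish. Since $H_s\not\equiv0$, the map $v\mapsto s\Delta(v)$ is onto. Indeed, its adjoint is convolution of a finitely supported sequence with a nonzero polynomial, which is injective. Consequently $\mu$ is upper semicontinuous at $s$.

Choose a real row $s'$ with $s'Ms'^\top<0$ and $\operatorname{Re}(sMs'^\top)\le0$. Adding a small positive multiple of $s'$, and then a smaller generic perturbation, gives a row with
$$sMs^*<0,\qquad\xi\ne0,\qquad H_s\not\equiv0,\qquad\mu(s)\le2\kappa_1\epsilon .\tag{11}$$
For $p=1$, take $S=s/\xi$. This proves (b) and (c).

### C. Multiple Outputs

Let $p\ge2$ and $\chi<\infty$. Let $v_s$ attain $\mu(s)$ in (11), let $v_\star$ be the true noise, and put $h=H_s$. Draw a standard Gaussian column $\phi\in\mathbb C^p$, and choose a $(p-1)\times p$ matrix $\Xi$ with kernel $\mathbb C\phi$. Almost surely $\xi\phi\neq0$, so
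$$S=\operatorname{col}(\xi,\Xi)^{-1}\operatorname{col}(s,\Xi S_\star)$$
has leading block $I_p$. Since $\xi S=s$, the inequality $SMS^*\succ0$ fails.

Let $\Pi(\omega)$ be the orthogonal projection onto $\ker\Xi H_\star$, and set
$$\Phi=\frac{\Pi h^*h}{\|h\Pi\|^2},\qquad v=v_\star+\Phi[v_s-v_\star].$$
Because $h\Phi=h$ and $\Xi H_\star\Phi=0$, we have $S\mathbf X=S\Delta(v)$. It remains to bound $\Phi$.

Write $h=bH_\star+h_\perp$ with $b=hH_\star^\dagger$, and put $\gamma=b/\|b\|$. If $b\equiv0$, let $\gamma$ be any constant unit row. The kernel of $\Xi H_\star$ is the orthogonal sum of $\ker H_\star$ and $\mathbb CH_\star^\dagger\phi$. Therefore
$$\|h\Pi\|^2=\|h_\perp\|^2+\frac{|b\phi|^2}{\|H_\star^\dagger\phi\|^2}\ge\frac{|\gamma\phi|^2}{\chi^2\|\phi\|^2}\|h\|^2,$$
so $\|\Phi\|_F\le\chi\|\phi\|/|\gamma\phi|$.

The row $b$ is a positive multiple of $hH_\star^*\operatorname{adj}(H_\star H_\star^*)$, whose degree is at most $pL$. Clearing the denominator $\det(\Xi H_\star H_\star^*\Xi^*)$ from $\Pi$ shows that $\Phi$ satisfies the degree condition of Lemma 2.2 with $\ell=pL$. Also, $\|\phi\|^2\le100p$ with probability at least $0.99$.

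By Lemmas 2.1 and 2.2, some $\phi$ makes $\Phi$ amplify $v_s-v_\star$ by at most $c\chi\sqrt{p\log(2pL)}$ in case (E), and by at most $c\chi p^{5/2}L^2\log T$ in case (I). Together with (11), this proves (d) and (e).

### D. Real Input-State Systems

Let $\chi<\infty$. We first obtain a real row. Since $L=1$, every real $g$ satisfies
$$\|gH(e^{i\omega})\|^2=\cos^2\tfrac\omega2\,\|gH(1)\|^2+\sin^2\tfrac\omega2\,\|gH(-1)\|^2,$$
and the same identity holds for $\|H\|_F^2$.

For real standard Gaussian $g$ and a real matrix $\gamma$ of Frobenius norm $1$, we have $\mathbb Ee^{-\lambda\|g\gamma\|^2}\le(1+2\lambda)^{-1/2}$. This gives $\Pr(\|g\gamma\|\le\delta)\le2\delta$. Hence $\|gH\|\ge10^{-3}\|H\|_F$ on the whole circle, except with probability $0.004$. Also, $\sum_t\|V(t)\|_F^2\le200\epsilon^2$ except with probability $0.01$.

As $0.014<1/60$, Lemma 2.1(c), formula (10) and the perturbation argument above give a real row satisfying (11) with $\kappa_1=c$. Normalize it so that $\|\xi\|=1$, and let $v_s$ attain its misfit.

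Put $D=s-\xi S_\star$, whose first $n$ entries vanish. Consider $S=S_\star+aD$ for a real column $a$ with $\xi a\ge1$. The function
$$\lambda\mapsto(\xi S_\star+\lambda D)M(\xi S_\star+\lambda D)^\top$$
is concave because $M_{22}\preceq0$. It is negative at $1$, and it is positive at $0$ unless $S_\star$ is already the required system. Thus it is negative at $\xi a$, and $SMS^\top\succ0$ fails.

By (4), $H_S=H_\star+\zeta aDE_1$. Replacing $\zeta$ by $-\zeta$ if necessary, assume $\rho=\|H_\star(1)\|/\|H_\star(-1)\|\le1$. Put $z=-i\tan(\omega/2)/\rho$. Up to a common scalar, $H_\star$ and $H_S$ equal
$$G(z)=G_0+zG_1\qquad\text{and}\qquad G(z)+(1-\rho z)af,$$
where $G_0,G_1$ are $H_\star(1),H_\star(-1)$ scaled to norm one, and $f=\pm DE_1/\|H_\star(1)\|$.

With $|z|_+=\max(1,|z|)$, we have $|z|_+\le\|G(z)\|\le2|z|_+$, and hence $\sigma_n(G(z))\ge|z|_+/\chi$. Lemma A.1 in the Appendix supplies $a$ such that
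$$\xi a\ge1,\qquad\|a\|\le c\chi^{16},\qquad\|H_S^\dagger\|\,\|H_\star\|\le c\chi^7\quad\text{on the circle}.$$

Direct substitution shows that, on $\mathcal I$,
$$S\mathbf X=H_S[v_s]+\big((I-a\xi)H_\star\big)[v_\star-v_s].$$
Thus $S\mathbf X=S\Delta(v)$, where $v$ is the real part of
$$v_s+\big(H_S^\dagger(I-a\xi)H_\star\big)[v_\star-v_s].$$
Its norm is at most $c\chi^{23}\epsilon$. This proves (a) and completes the proof of Theorem 3.4. $\square$

## V. System Identification under Hankel-Structured Perturbation

Let $\mu_{\min}$ be the infimum of $\mu(s)$ over nonzero complex rows $s$. In case (E), this is the dynamic total least squares problem for one equation of lag $L$. It includes output-error identification and the fitting of $L$ exponentials to a signal [17]. It is usually solved by local or reweighting iterations such as [16]. The semidefinite relaxation in [18] is exact for sufficiently small noise. The following guarantee holds at every noise level.

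**Corollary 5.1.** Suppose that $[\mathbf X\ \bar E]$ has full row rank. Let $\epsilon_0$ be the supremum of the $\epsilon>0$ for which $\mathcal N_\epsilon$ contains a negative definite matrix, or $0$ if there is none. Then
$$\epsilon_0\le\mu_{\min}\le\kappa_1\epsilon_0 .$$
For every $\epsilon>\epsilon_0$, there is a nonzero $Z=R^\top R$ in the dual cone of $\mathcal N_\epsilon$. For any such $Z$, the complex Gaussian row $s=gR$ satisfies $\mu(s)\le\kappa_1\epsilon$ with probability at least $1/130$.

*Proof.* If some $N\in\mathcal N_\epsilon$ is negative definite, Lemma 3.3 excludes every nonzero row with $\mu(s)\le\epsilon$. For $\epsilon>\epsilon_0$, separation gives (8) with $M=0$. Lemmas 4.1 and 4.2 use only (8) and the rank condition. Apply them, and let $\epsilon\downarrow\epsilon_0$. $\square$

The constraints (6) are strictly feasible, so $Z$ is obtained from the dual semidefinite program, which has polynomial size. Bisection and Gaussian sampling thus fit a complex equation of the prescribed lag within a factor $O(\sqrt{L\log2L})$ of the global least squares optimum.

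## VI. Data Informativity under General Structured Perturbation

For AR models, Theorem 3.4 needs complex coefficients, and for several outputs it involves $\chi$. This section removes both restrictions under a condition on the consistent set. All quantities are now real.

### A. Outer Approximation by a Simplex

Let $\mathcal D$ be any compact convex set of perturbation matrices with $\mathcal D=-\mathcal D$, and put
$$\Sigma_\epsilon=\{S\mid S\mathbf X\in\epsilon S\mathcal D\}.$$
This includes all combinations of Hankel, element-wise and instantaneous bounds centered at zero.

Suppose that $S_\star\in\Sigma_\epsilon$ and that $\mathcal K=S_\star\mathcal D$ has nonempty interior. For (3), the latter holds whenever $S_\star E_0$ has full row rank. For a difference $D$ of two systems, define the seminorms
$$|D|_{\mathbf X}=\min\{\delta\ge0\mid D\mathbf X\in\delta\mathcal K\},\qquad|D|_{\rm rel}=\min\{\delta\ge0\mid D\mathcal D\subseteq\delta\mathcal K\}.$$
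For (3) with norm (E) and $\chi<\infty$, we have $|D|_{\rm rel}\le\sup_\omega\|H_\star^\dagger H_D\|$. This is a frequency-wise relative model error.

Let $\nu=p(n+m)$ be the number of unknown parameters. Start from any simplex $\mathcal P_0\supseteq\Sigma_\epsilon$, and repeat the following two steps.

1. Given $\mathcal P_j$ with vertices $S_1,S_2,\dots$, form the compact convex set
$$\mathcal C=\Big\{S\in\mathcal P_j\ \Big|\ S\mathbf X\in\epsilon\operatorname{conv}\bigcup_iS_i\mathcal D\Big\}.$$
2. Use Proposition A.2 to find linearly independent $W_1,\dots,W_r\in\mathcal C$, with $r\le\nu+1$, that represent every point of $\mathcal C$ with coefficients in $[-2,2]$. Let $\mathcal P_{j+1}$ have vertices $(2r+1)W_i-2\sum_lW_l$.

Each iteration needs $O(\nu^2\log2\nu)$ linear optimizations over $\mathcal C$. These are semidefinite programs when $\mathcal D$ is described by centered matrix ellipsoids.

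**Theorem 6.1.** Every $\mathcal P_j$ contains $\Sigma_\epsilon$. Let $\kappa=42\nu$, and suppose that
$$|S-S_\star|_{\rm rel}<\tfrac12\qquad\text{for all }S\in\Sigma_{\kappa\epsilon}.\tag{12}$$
Put $\delta_j=\max_{S\in\mathcal P_j}|S-S_\star|_{\rm rel}$. Then, for $j\ge1+\log_8(1+\delta_0)$,
$$\Sigma_\epsilon\subseteq\mathcal P_j\subseteq\Sigma_{\kappa\epsilon}.$$

*Proof.* If $S\in\mathcal P_j$, then $S\mathcal D\subseteq\operatorname{conv}\bigcup_iS_i\mathcal D$. Inductively, $\Sigma_\epsilon\subseteq\mathcal C$. If $S=\sum_i\lambda_iW_i\in\mathcal C$, the leading identity blocks give $\sum_i\lambda_i=1$. The weights $(\lambda_i+2)/(2r+1)$ then express $S$ as a convex combination of the new vertices. This proves the first claim.

If $|D|_{\rm rel}\le1/2$, comparison of support functions gives $(S_\star+D)\mathcal D\supseteq\mathcal K/2$. Hence
$$S_\star+D\in\Sigma_{2(\epsilon+|D|_{\mathbf X})}.\tag{13}$$
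Apply (12) and (13) when $|D|_{\rm rel}=1/2$. By homogeneity, every $D$ satisfies
$$|D|_{\mathbf X}\ge(\kappa-2)\epsilon|D|_{\rm rel}\ge40\nu\epsilon|D|_{\rm rel}.$$

Since $S_i\mathcal D\subseteq(1+\delta_j)\mathcal K$, every $S\in\mathcal C$ has $|S-S_\star|_{\mathbf X}\le(2+\delta_j)\epsilon$. The coefficients defining a new vertex have absolute sum $4r-3\le5\nu$. Therefore, on $\mathcal P_{j+1}$,
$$|S-S_\star|_{\mathbf X}\le5\nu(2+\delta_j)\epsilon,\qquad\text{and so}\qquad\delta_{j+1}\le(2+\delta_j)/8 .$$
Once $j\ge\log_8(1+\delta_0)$, we have $\delta_j\le2$. Then $\delta_{j+1}\le1/2$ and $|S-S_\star|_{\mathbf X}\le20\nu\epsilon$ on $\mathcal P_{j+1}$. Now apply (13). $\square$

Imposing the Lyapunov LMI at the at most $\nu+1$ vertices is therefore sufficient for informativity at level $\epsilon$. Under (12), it is necessary for informativity at level $42\nu\epsilon$. The size of the initial simplex enters only logarithmically.

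### B. A Limitation

Condition (12) cannot be dropped for general $\mathcal D$ unless $\mathrm P=\mathrm{NP}$.

**Proposition 6.2.** Given rational data, a symmetric zonotope $\mathcal D$ and an integer $\kappa\ge1$ in binary, it is NP-hard to distinguish data that are informative at level $\kappa$ from data that are not informative at level $1$.

*Proof.* Given $a\in\mathbb Z^n$, it is NP-hard to decide whether $\theta a=0$ for some nonzero row $\theta\in\{0,1\}^n$. Consider $y(t)=\sum_j\theta_jy(t-j)$, and put $\eta=1/(10\kappa(n+\|a\|_1))$. Choose the columns of $\mathbf X$ and $\Delta$ so that $S\mathbf X=S\Delta$ reads
$$\theta_j=v_j+\eta d_j,\qquad0=v_j(\theta_j-1)+\eta d_j',\qquad\theta a=\eta d''.$$
Letting all noise variables range over $[-1,1]$ defines $\mathcal D$. The system $\theta=0$ is consistent, and its set $\mathcal K$ has nonempty interior.

A nonzero binary solution is consistent at level $1$. It is not Schur stable, because $1-\sum_j\theta_j\zeta^j$ has a zero in $(0,1]$.

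Suppose there is no such solution. At level $\kappa$, we have $|\theta_j||\theta_j-1|\le\kappa\eta(1+|\theta_j-1|)$, so $\theta_j$ is within $3\kappa\eta$ of $\{0,1\}$. The rounded row $\bar\theta$ satisfies $|\bar\theta a|<1$ and must be zero. Thus $n\|\theta\|^2<1$. The common Lyapunov function $\sum_j(n+1-j)x_j^2$ has increment $n(\theta x)^2-\|x\|^2<0$ for $x\ne0$. $\square$

## VII. Examples

### A. A Sampled Integrator

Let $\tau=1/q$ for an integer $q\ge2$. Consider $x(t+1)=x(t)+\tau u(t)$ with $x(0)=1$. Apply $u=0$ for $q$ steps and then $u=1$ for $q$ steps. Suppose the record is exact, while the designer allows energy-bounded noise on both channels.

If the successor states may be perturbed separately, the unstabilizable system $(A,B)=(1,0)$ is consistent as soon as $\epsilon\ge q^{-1/2}$. Every test valid for independent shifted copies, including that of [1, Sec. VI], then fails.

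Under (3), write a complex consistent system as $A=1+\tau\alpha$ and $B=\tau(1+\beta)$. Then
$$\alpha x(t)+\beta u(t)=-q\big(v_x(t+1)-v_x(t)\big)+\alpha v_x(t)+(1+\beta)v_u(t).$$
Average over each half of the experiment with weights proportional to $|\sin(\pi t/q)|$. The weights have Euclidean norm $O(q^{-1/2})$, and their differences have norm $O(q^{-3/2})$. Since $1\le x(t)\le2$, summation by parts gives
$$|\alpha|+|\beta|\le c\,\epsilon q^{-1/2}(1+|\alpha|+|\beta|).$$
For $\epsilon$ below a fixed multiple of $\sqrt q$, we obtain $|\alpha|+|\beta|<1/2$. Then $P=1$ and $K=-1$ certify informativity.

By Theorem 3.5 with $p=L=1$, the LMI (7) is also feasible up to a fixed multiple of $\sqrt q$. It therefore tolerates more noise than the separate-copy tests by a factor of order $T=2q+1$.

### B. The Dependence on the Lag

Take a scalar signal without input, observed in $L$ disjoint windows of length $L+1$, with $\mathbf X\mathbf X^\top=\operatorname{diag}(0,I_L)$. In case (E), the system $S=[1\ \theta]$ is consistent exactly when $\|\theta\|^2\le\epsilon^2(1+\|\theta\|^2)$. For $M=\operatorname{diag}(1,-I_L)$, the inequality $SMS^*>0$ thus holds on the consistent set whenever $\epsilon^2<1/2$.

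Suppose $M-N\succ0$. We may assume $Q\succ0$, and (6) then gives $\Lambda\preceq I/\operatorname{tr}Q^{-1}$. The last $L$ diagonal entries imply $1/Q_{ll}>\epsilon^2\operatorname{tr}Q^{-1}$. Summing and using $(Q^{-1})_{ll}\ge1/Q_{ll}$ yields $L\epsilon^2<1$. Hence, for this LMI, the factor in Theorem 3.4(b) is optimal up to $O(\sqrt{\log2L})$.

## VIII. Conclusion

We have given an LMI for data informativity under measurement noise along a trajectory, together with a converse. For energy bounds, its conservatism is bounded independently of the data length, whereas that of the separate-copy conditions can grow linearly. The converse also gives a global guarantee for errors-in-variables identification.

The characterization is approximate, and the constants, especially the exponent in Theorem 3.4(a), have not been optimized. For real AR models, we have proved a converse only under (12) and for the method of Sec. VI. Whether $\chi$ can be removed without (12) remains open.

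## Appendix

The following lemma keeps a real rank-one modification of a pencil uniformly surjective.

**Lemma A.1.** Let $G(z)=G_0+zG_1$ be a real $n\times k$ pencil with $\|G_0\|,\|G_1\|\le1$ and $\sigma_n(G(z))\ge|z|_+/\chi$ on $i\mathbb R$. Let $0<\rho\le1$, let $\xi$ be a real unit row, and let $f$ be a real row. Put $\eta=10^{-7}\chi^{-7}$. There is a real column $a$ with $\xi a\ge1$ and $\|a\|\le c\chi^{16}$ such that
$$\sigma_n\big(G(z)+(1-\rho z)af\big)\ge\eta|z|_+\qquad\text{for all }z\in i\mathbb R .$$

*Proof.* If $\|f\|\le1/(4\chi)$, take $a=\xi^\top$. Otherwise put $f_0=f/\|f\|$, $b=f_0G_1^\dagger$ and $f_\perp=f_0-bG_1$. Then $G_1G_1^\dagger=I$, $\|G_1^\dagger\|\le\chi$ and $G_1f_\perp^\top=0$.

*Choice of $a$.* The matrix $G(z)G(-z)^\top-(1-z^2)I/(4\chi^2)$ is positive definite on $i\mathbb R$. By polynomial spectral factorization [20], it equals $F(z)F(-z)^\top$ for a real pencil $F=F_0+zF_1$. Comparing coefficients shows that $\Theta=F_0F_1^\top-G_0G_1^\top$ is symmetric with $\|\Theta\|\le2$. Expanding $\|yF_0+y'F_1\|^2\ge0$ gives, for all complex rows $y,y'$,
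$$\|yG_0+y'G_1\|^2+2\operatorname{Re}(y\Theta y'^*)\ge\|y\|^2/(4\chi^2).\tag{14}$$

Let $\phi_0=2G_0f_\perp^\top-2\Theta b^\top$ and $r=1/(48\chi^3)$. Move $\phi_0$ by $r/2$ along $\pm\xi^\top$, and then, if $b\neq0$, by $r/4$ along $\pm b^\top$. With suitable signs, the result $\phi$ satisfies
$$\|\phi-\phi_0\|\le r,\qquad\|\phi\|\le7\chi,\qquad|\xi\phi|\ge r/4,\qquad|b\phi|\ge r\|b\|/4 .$$

Put $a=t\phi$, $\lambda=t\|f\|$ and $\theta=b\phi$, where $t$ has the sign of $\xi\phi$. Choose $|t|\in\{\chi\eta^{-2},3\chi\eta^{-2}\}$ so that
$$\lambda\rho\theta\notin[2/3,4/3].\tag{15}$$
Then $\xi a\ge1$, $\|a\|\le c\chi^{16}$ and $|\lambda|\ge1/(4\eta^2)$.

Suppose the conclusion fails at $z$. There is a unit row $y$ with
$$yG(z)=\alpha f_0+w,\qquad\alpha=-\lambda(1-\rho z)y\phi,\qquad\|w\|\le\eta|z|_+ .$$
In particular, $|z|_+/(2\chi)\le|\alpha|\le3|z|_+$. Put $y'=zy-\alpha b$. Then
$$y'=(w-yG_0)G_1^\dagger,\qquad\|y'\|\le\chi(1+\eta|z|_+),\qquad yG_0+y'G_1=\alpha f_\perp+w .$$

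*Case $\eta|z|_+<1/(24\chi)$.* Multiplying the last identity by $\bar\alpha f_\perp^\top$ shows that
$$\|\alpha f_\perp+w\|^2\le2\operatorname{Re}(\bar\alpha yG_0f_\perp^\top)+\|w\|^2 .$$
Since $z$ is imaginary, $\operatorname{Re}(y\Theta y'^*)=-\operatorname{Re}(\bar\alpha y\Theta b^\top)$. Thus (14) gives $\operatorname{Re}(\bar\alpha y\phi_0)\ge1/(4\chi^2)-\|w\|^2$.

Moreover, $\|\operatorname{Re}(\bar\alpha y)\|\le6\chi$. This is immediate for $|z|\le1$. Otherwise it follows from $\bar\alpha y=\bar\alpha y'/z+|\alpha|^2b/z$, whose last term is imaginary. Replacing $\phi_0$ by $\phi$ therefore gives $\operatorname{Re}(\bar\alpha y\phi)\ge1/(16\chi^2)$. However,
$$|\bar\alpha y\phi|=\frac{|\alpha|^2}{|\lambda||1-\rho z|}\le36\eta^2|z|_+^2<\frac1{16\chi^2},$$
a contradiction.

*Case $\eta|z|_+\ge1/(24\chi)$.* Here $|z|>1$ and $\|y'\|\le25\chi^2\eta|z|$. The identity $zy=\alpha b+y'$ gives $\|b\|\ge1/6$, so $|\theta|\ge r/24$. Hence
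$$\Big|\frac1{\lambda\rho-\lambda/z}-\theta\Big|=\frac{|y'\phi|}{|\alpha|}\le350\chi^4\eta\le\frac{|\theta|}4 .$$
It follows that $|\theta(\lambda\rho-\lambda/z)-1|\le1/3$. Taking real parts contradicts (15). $\square$

The following known result is used in Sec. VI.

**Proposition A.2** (barycentric spanners [19]). Let $\mathcal C$ be a compact set whose linear span has dimension $r$. Working in that span, $O(r^2\log2r)$ linear optimizations over $\mathcal C$ suffice to find a basis consisting of points of $\mathcal C$ in which every point of $\mathcal C$ has coordinates in $[-2,2]$.
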